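\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\GL}{GL}

\title{Counting number fields by their smallest defining polynomial via trace duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How many number fields of degree $n$ have a defining polynomial with integer
coefficients of size at most $X$? Arango-Pi\~neros, Gundlach, Lemke Oliver, McGown,
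Sawin, Serrano L\'opez, Shankar, and Varma showed that the answer is asymptotic to
$\frac{27}{\pi^2}X^2$ for $n=2$, and to a positive constant times $X^{n+1}$ for
$n\geq3$. We give a short proof.

For $n\geq 3$, Cramer's rule and Euler's formula for a dual basis replace their study of
$S_n$-closures. As in the original proof, we use the estimate of Bhargava, Shankar, and
Wang for discriminants divisible by the square of a large prime. For $n=2$, the large
sieve replaces the equidistribution theorems of Duke and Chelluri.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An irreducible polynomial $f\in\ZZ[x]$ of degree $n\geq2$ defines a number field
$K_f=\QQ[x]/(f)$, and one can measure the complexity of a field by the size of the
polynomials that define it. Let $\Ht(f)$ be the largest absolute value of a coefficient
of $f$. The \emph{$\PP^1$-height} $\Ht(K)$ of a number field $K$ is the least value of
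$\Ht(f)$ with $K_f\cong K$. Write $N_n(X)$ for the number of isomorphism classes of
fields of degree $n$ with $\Ht(K)\leq X$. The purpose of this article is to give a short
proof of the main theorem of \cite{AGL}.

\begin{theorem}\label{thm:main}
There are constants $C_n>0$ such that, as $X\to\infty$,
\[
N_n(X)\sim
\begin{cases}
\frac{27}{\pi^2}\, X^2 & \text{if } n=2,\\
C_n\, X^{n+1} & \text{if } n\geq3.
\end{cases}
\]
\end{theorem}

The number of fields with $\Ht(K)<X$ lies between $N_n(X-1)$ and $N_n(X)$, so it has the
same asymptotic.

We identify a polynomial $f$ of degree at most $n$ with the binary $n$-ic form
$y^nf(x/y)$. Two forms are \emph{equivalent} if one is obtained from the other by a
substitution in $\GL_2(\QQ)$ and multiplication by a nonzero rational number. Equivalent
irreducible forms define the same field. Our argument also gives the second theorem of
\cite{AGL}, which says that the converse almost always holds.

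\begin{theorem}\label{thm:unique}
Let $n\geq2$. For all but $o(X^{n+1})$ of the irreducible integral binary $n$-ic forms
$f$ of height at most $X$, every irreducible integral binary $n$-ic form $g$ of height at
most $X$ with $K_g\cong K_f$ is equivalent to $f$.
\end{theorem}

\subsection{History and motivation}
Small defining polynomials are a basic tool for counting number fields by discriminant.
To obtain a lower bound in this way, one must show that different polynomials usually
give different fields. Bhargava, Shankar, and Wang did this for monic polynomials by
comparing reduced bases of the associated rings \cite{BSW1}. In \cite{BSW2} they treated
a positive proportion of binary forms, and so found $\gg X^{n+1}$ fields of degree
$n\geq3$ with discriminant $O(X^{2n-2})$. Patil \cite{Patil} extended their method to a
larger class of rings. In a different direction, Evertse \cite{Evertse} used cross ratios
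and unit equations to study inequivalent forms giving the same order in a fixed field.

The proof in \cite{AGL} for $n\geq3$ passes to the $S_n$-closure of the ring attached to
a form, a lattice of rank $n!$. The authors construct a basis of this lattice, compute
its discriminant and successive minima, and recover the cross ratios of the roots from
its short vectors. A separate analysis, at the real place and at each prime, bounds the
transformations that can relate two equivalent forms of small height. For $n=2$,
following Ruppert \cite{Ruppert} in the imaginary case, they use the equidistribution of
Heegner points and closed geodesics, due to Duke and Chelluri.

We keep the outline of \cite{AGL} for $n\geq 3$: discard the forms whose field has small
discriminant, prove uniqueness for the others, and count using a finite set of
transformations. What is new is Proposition~\ref{prop:rigid}, which proves uniqueness and
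bounds the transformation in one step. Its proof is linear algebra in $K$ itself, and it
needs no hypothesis on the Galois group. Apart from classical results, our only input is
Theorem~\ref{thm:bsw}, from \cite{BSW2}. That theorem concerns square factors of the
discriminant of a single form, and \cite{AGL} uses it for the same purpose. No result of
\cite{AGL} is used here.

\subsection{Background}\label{sec:background}
Let $V_n(\QQ)$ be the space of polynomials $f=a_nx^n+\dots+a_0$ with rational
coefficients, let $V_n(\ZZ)\cong\ZZ^{n+1}$ be its integral points, and put
\[
B(X)=\{f\in V_n(\ZZ):\Ht(f)\leq X\}.
\]
We call $f$ \emph{irreducible} if it has degree $n$ and is irreducible over $\QQ$.
Implied constants may depend on $n$.

Let $G$ be the group of linear automorphisms of $V_n(\QQ)$ of the form
$f\mapsto\lambda f^\gamma$, where
\[
f^\gamma(x)=(cx+d)^n f\Bigl(\frac{ax+b}{cx+d}\Bigr),\qquad
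\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\GL_2(\QQ),\qquad \lambda\in\QQ^\times.
\]
Its orbits are the equivalence classes. The discriminant of a form is an irreducible
homogeneous polynomial of degree $2n-2$ in its coefficients, and
\begin{equation}\label{eq:disc}
\Disc(\lambda f^\gamma)=\lambda^{2n-2}(\det\gamma)^{n(n-1)}\Disc(f).
\end{equation}
If $f$ is irreducible with root $\alpha$, then $f^\gamma$ vanishes at
$\beta=\gamma^{-1}\alpha$, where $\gamma$ acts as a M\"obius transformation. Since
$\QQ(\beta)=\QQ(\alpha)$, the form $f^\gamma$ is irreducible and defines $K_f$. Moreover,
any irreducible $g$ with root $\beta$ is a rational multiple of $f^\gamma$.

The following lemma is classical. The elements $1,u_0,\dots,u_{n-2}$ span the ring
attached to $f$ by Birch--Merriman \cite{BM} and Nakagawa \cite{Nakagawa}. The argument
for (i) reflects the description of that ring in \cite{DDS}, and (ii) is due to Euler.

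\begin{lemma}\label{lem:basis}
Let $f\in V_n(\ZZ)$ be irreducible with root $\alpha$, and let $K=\QQ(\alpha)$. Define
$u_j\in K$ by
\[
\frac{f(x)}{x-\alpha}=u_0+u_1x+\dots+u_{n-1}x^{n-1},
\]
so that $u_{n-1}=a_n$ is a nonzero rational integer.
\begin{enumerate}[(i)]
\item Each $u_j$ lies in $\OO_K$, and its conjugates have absolute value at most
$n\Ht(f)$.
\item The $u_j$ form a $\QQ$-basis of $K$. The dual basis for the trace pairing is
$\alpha^j/f'(\alpha)$, $0\leq j\leq n-1$.
\item The basis $u_0,\dots,u_{n-2},1$ has discriminant $\Disc(f)$. Hence
$\Disc(f)=m_f^2\Disc(K)$, where $m_f$ is the index in $\OO_K$ of the lattice spanned by
this basis.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
u_j=\sum_{k>j}a_k\alpha^{k-j-1}=-\sum_{k\leq j}a_k\alpha^{k-j-1}.
\]
At each place of $K$, use the first sum if $|\alpha|\leq1$ and the second otherwise. This
gives $|u_j|\leq1$ at the finite places and $|u_j|\leq n\Ht(f)$ at the infinite ones,
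proving (i).

Let $\sigma_i$ run over the embeddings of $K$ in $\CC$, and put
$\alpha_i=\sigma_i(\alpha)$. Consider the matrices $U=(\sigma_i(u_j))$,
$W=(\alpha_i^j)$, and $D=\operatorname{diag}(f'(\alpha_i))$. The $(i,k)$ entry of $UW^t$
is the value of the polynomial $f(x)/(x-\alpha_i)$ at $\alpha_k$, so $UW^t=D$. Therefore
$(D^{-1}W)^tU$ is the identity, which is (ii). Since $\det D=\pm a_n^n(\det W)^2$, we
also get $(\det U/a_n)^2=a_n^{2n-2}(\det W)^2=\Disc(f)$, which is (iii).
\end{proof}

\subsection{Strategy of proof}
For $n=2$, it is enough to know that almost every discriminant in $[-4X^2,5X^2]$ is that
of a form in $B(X)$. A discriminant that is missed must avoid many residue classes modulo
every prime slightly less than $X$, so the large sieve applies
(Section~\ref{sec:quadratic}).

For $n\geq3$, most $f\in B(X)$ satisfy $|\Disc(K_f)|\gg X^{2n-2}$
(Section~\ref{sec:special}). Suppose that $g\in B(X)$ defines the same field, with root
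$\beta$. Then the bases attached to $f$ and $g$ by Lemma~\ref{lem:basis}, taken modulo
$\QQ$, differ by one of finitely many matrices. Passing to dual bases gives
\[
[1:\beta:\dots:\beta^{n-2}]=[P_0(\alpha):P_1(\alpha):\dots:P_{n-2}(\alpha)]
\]
for integer polynomials $P_k$ of degree at most $n-2$ and bounded height. For large $X$,
the number $\alpha$ cannot be a root of a nonzero polynomial of bounded degree and
height. So the relation $(P_1/P_0)^{n-2}=P_{n-2}/P_0$, which holds at $\alpha$, holds
identically. Comparing degrees shows that $P_1/P_0$ is a M\"obius transformation
(Section~\ref{sec:unique}). It then remains to count lattice points in polytopes
(Section~\ref{sec:count}).

Behind this argument is the known relation between a binary $n$-ic form, the inverse
different of its ring, and the rational normal curve in $\PP^{n-2}$; see Wood
\cite{Wood}. The trace-zero part of the inverse different was also used by Bhargava and
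Vemulapalli \cite{BV}, for the different purpose of constructing small defining
polynomials.

\section{The quadratic case}\label{sec:quadratic}

\subsection{Setup}
The number of quadratic fields with discriminant in $(0,Z]$ is
$\frac{3}{\pi^2}Z+O(\sqrt Z)$, and the same holds for $[-Z,0)$. Besides this classical
count and the prime number theorem, we need the following weak form of the arithmetic
large sieve; see \cite[Theorem 7.14]{IK}.

\begin{theorem}[Large sieve]\label{thm:sieve}
Let $L,Q\geq1$, and let $S$ be a set of integers in an interval of length $L$. If $S$
avoids $\omega(p)$ residue classes modulo $p$ for each prime $p\leq Q$, then
\[
|S|\sum_{p\leq Q}\frac{\omega(p)}{p}\ll L+Q^2.
\]
\end{theorem}

\subsection{Discriminants of small forms}
We look for forms whose leading coefficient is prime. Split primes of size about
$|\Disc(K)|^{1/2}$ were used to build small generators by Vaaler and Widmer \cite{VW}.
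Using the large sieve to bound the number of exceptions in such problems goes back to
Linnik.

\begin{lemma}\label{lem:quadratic}
Fix $0<\eps<1/2$ and put $Y=(1-\eps)X$. For large $X$, all but $O(\eps^{-2}X\log X)$ of
the integers $d\equiv0,1\pmod4$ in $[-4Y^2,5Y^2]$ are discriminants of quadratic forms in
$B(X)$.
\end{lemma}

\begin{proof}
Divide the exceptional $d$ into four sets, according to their parity and to whether
$d\geq0$ or $d<0$. Let $S$ be one of these sets. Let $I$ be the set of integers of the
corresponding parity in $[Y,X]$ if $d\geq0$, and in $[0,X-Y]$ if $d<0$. For $b\in I$ and
$d\in S$, we have $4\mid b^2-d$ and
\[
|b^2-d|\leq4XY.
\]
Indeed, $-4Y^2\leq b^2-d\leq X^2$ in the first case, and $0<b^2-d\leq(X-Y)^2+4Y^2$ in the
second.

Let $p\in[Y,X]$ be an odd prime. If $p\mid b^2-d$, then $c=(b^2-d)/(4p)$ is an integer
with $|c|\leq X$. The form $px^2+bx+c$ then lies in $B(X)$ and has discriminant $d$,
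contrary to $d\in S$. So $S$ avoids the classes $b^2\bmod p$ for $b\in I$. The elements
of $I$ are distinct modulo $p$ because $X-Y<p$, so there are at least $|I|/2\gg\eps X$
such classes. There are $\gg\eps X/\log X$ primes in $[Y,X]$, and
Theorem~\ref{thm:sieve} gives $|S|\cdot\eps^2X/\log X\ll X^2$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:unique} for $n=2$}
If $f=ax^2+bx+c\in B(X)$ is irreducible, then $m_f^2\Disc(K_f)=b^2-4ac$ lies in
$[-4X^2,5X^2]$, and hence so does $\Disc(K_f)$. Conversely, by
Lemma~\ref{lem:quadratic}, all but $O(\eps^{-2}X\log X)$ of the fields with discriminant
in $[-4Y^2,5Y^2]$ have height at most $X$. Therefore
\[
N_2(X)=\frac{3}{\pi^2}\,(4+5)X^2+O\bigl(\eps X^2+\eps^{-2}X\log X\bigr).
\]
Theorem~\ref{thm:main} follows on letting $X\to\infty$ and then $\eps\to0$.
Theorem~\ref{thm:unique} holds with no exceptions, since any two generators of a
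quadratic field are related by an affine map over $\QQ$.\qed

\begin{remark}
Equidistribution gives more than is needed here. It is shown in \cite{AGL} to determine
$\Ht(K)$ asymptotically along every sequence of quadratic fields, whereas our argument
allows a set of exceptions of density zero.
\end{remark}

\section{Special forms}\label{sec:special}

From now on $n\geq3$. In this section we show that few forms define a field of small
discriminant.

\begin{proposition}\label{prop:generic}
For every $\eps>0$ there is a $\delta>0$ such that, for all large $X$, all but at most
$\eps X^{n+1}$ of the forms $f\in B(X)$ are irreducible and satisfy
$|\Disc(K_f)|\geq\delta X^{2n-2}$.
\end{proposition}

We use the case $M=\sqrt X$ of \cite[Theorem 5]{BSW2}, without its power saving.

\begin{theorem}[Bhargava--Shankar--Wang]\label{thm:bsw}
The number of $f\in B(X)$ such that $p^2\mid\Disc(f)$ for some prime $p>\sqrt X$ is
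$o(X^{n+1})$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
We discard four sets of forms, choosing parameters $\eta,M,k$ in turn so that each set
has at most $\frac{\eps}{4}X^{n+1}$ elements for large $X$.
\begin{enumerate}[(a),leftmargin=*]
\item \emph{Forms that are not irreducible.} There are $o(X^{n+1})$ of these, by
Hilbert's irreducibility theorem \cite[Theorem 2.1]{Cohen}.

\item \emph{Forms with $|\Disc(f)|\leq\eta X^{2n-2}$.} Here $f/X$ lies in the compact
subset of $[-1,1]^{n+1}$ on which $|\Disc|\leq\eta$. Its volume tends to $0$ with $\eta$,
so a small $\eta>0$ will do.

\item \emph{Forms with $p^2\mid\Disc(f)$ for some prime $p>M$.} The primes $p>\sqrt X$
are handled by Theorem~\ref{thm:bsw}. Since $\Disc$ is irreducible, the singular locus of
$\Disc=0$ has codimension at least two in the space of forms. So $\Disc$ has $O(p^n)$
zeros modulo $p$, of which $O(p^{n-1})$ are singular. A nonsingular zero lifts to $p^n$
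zeros modulo $p^2$, and a singular one to at most $p^{n+1}$. Thus the proportion of
classes modulo $p^2$ with $p^2\mid\Disc$ is $O(p^{-2})$. The primes $M<p\leq\sqrt X$
therefore account for $O(X^{n+1}/M)$ forms, and a large integer $M$ will do.

\item \emph{Forms with $p^k\mid\Disc(f)$ for some prime $p\leq M$.} For each of these
finitely many $p$, the density of the condition is the Haar measure of
$\{f\in\ZZ_p^{n+1}:p^k\mid\Disc(f)\}$. As $k\to\infty$, this tends to the measure of
$\{\Disc=0\}$, which is $0$. So a large $k$ will do.
\end{enumerate}
For each remaining form, $\Disc(f)=m_f^2\Disc(K_f)$ with $m_f\mid(M!)^k$. We may
therefore take $\delta=\eta\,(M!)^{-2k}$.
\end{proof}

\section{Uniqueness of binary forms}\label{sec:unique}

We now come to the main step.

\begin{proposition}\label{prop:rigid}
For every $\delta>0$ there is a finite set $\Gamma\subset G$ such that the following
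holds for all large $X$. If $f,g\in B(X)$ are irreducible and define the same field $K$,
and $|\Disc(K)|\geq\delta X^{2n-2}$, then $g=hf$ for some $h\in\Gamma$.
\end{proposition}

\begin{proof}
Let $\alpha,\beta\in K$ be roots of $f,g$, and let $(u_j)$, $(v_k)$ be the corresponding
bases from Lemma~\ref{lem:basis}. Write
\[
u_j=\sum_{k=0}^{n-1}c_{jk}v_k,\qquad c_{jk}\in\QQ.
\]
Since $u_{n-1}$ and $v_{n-1}$ are both rational, $c_{n-1,k}=0$ for $k\leq n-2$.

\emph{Step 1: Cramer's rule.} For $z_0,\dots,z_{n-2}\in\OO_K$, let
$[z_0,\dots,z_{n-2}]\in\ZZ$ be the determinant of the coordinates of
$z_0,\dots,z_{n-2},1$ in a fixed integral basis. The matrix of conjugates of these $n$
elements has determinant $\pm[z_0,\dots,z_{n-2}]\sqrt{\Disc(K)}$. If each $z_i$ is one of
the $u_j$ or $v_k$, then Lemma~\ref{lem:basis}(i) gives
\[
\bigl|[z_0,\dots,z_{n-2}]\bigr|\leq\frac{n!\,(nX)^{n-1}}{|\Disc(K)|^{1/2}}
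\leq T,\qquad\text{where } T=n!\,n^{n-1}\delta^{-1/2}.
\]
In particular $m_f,m_g\leq T$. Put $m=[v_0,\dots,v_{n-2}]=\pm m_g$. For $k\leq n-2$,
multilinearity and the rationality of $v_{n-1}$ give
\[
mc_{jk}=[v_0,\dots,v_{k-1},u_j,v_{k+1},\dots,v_{n-2}].
\]
So the polynomials
\[
P_k(x)=\sum_{j=0}^{n-2}mc_{jk}x^j\qquad(0\leq k\leq n-2)
\]
have integer coefficients of absolute value at most $T$. They belong to a finite set
depending only on $n$ and $\delta$.

\emph{Step 2: duality.} The dual bases are related by the transposed matrix. By
Lemma~\ref{lem:basis}(ii), this means that
\[
\frac{\beta^k}{g'(\beta)}=\sum_{j=0}^{n-1}c_{jk}\frac{\alpha^j}{f'(\alpha)}
=\frac{P_k(\alpha)}{mf'(\alpha)}\qquad(0\leq k\leq n-2).
\]
Hence $P_0(\alpha)\neq0$ and $\beta^k=P_k(\alpha)/P_0(\alpha)$. As $n\geq3$, we may use
this for $k=1$ and for $k=n-2$. We find that $\alpha$ is a root of
\[
P_1^{\,n-2}-P_0^{\,n-3}P_{n-2}.
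\]
There are only finitely many possibilities for this polynomial, and the roots of the
nonzero ones generate finitely many fields. Once $\delta X^{2n-2}$ exceeds the absolute
discriminants of all these fields, $K=\QQ(\alpha)$ is not among them. So the polynomial
is zero.

\emph{Step 3: degrees.} The rational function $\varphi=P_1/P_0$ now satisfies
$\varphi^{n-2}=P_{n-2}/P_0$. Taking degrees as maps $\PP^1\to\PP^1$ gives
$(n-2)\deg\varphi\leq n-2$. Also $\varphi$ is not constant, since
$\varphi(\alpha)=\beta\notin\QQ$. Thus $\varphi$ is a M\"obius transformation, taken from
a finite set. For each member of this set, fix a matrix $\gamma\in\GL_2(\QQ)$
representing its inverse. By Section~\ref{sec:background}, $g=\lambda f^\gamma$ for some
$\lambda\in\QQ^\times$. Finally, \eqref{eq:disc} and Lemma~\ref{lem:basis}(iii) give
\[
\lambda^{2n-2}(\det\gamma)^{n(n-1)}=m_g^2/m_f^2.
\]
Since $m_f,m_g\leq T$, there are only finitely many possibilities for $\lambda$ as well.
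\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique} for $n\geq3$]
By Propositions~\ref{prop:generic} and~\ref{prop:rigid}, for every $\eps>0$ there are at
most $\eps X^{n+1}$ exceptional forms $f$ once $X$ is large.
\end{proof}

\section{Counting fields}\label{sec:count}

We count fields by giving each form the reciprocal of its multiplicity as a weight. For a
finite set $\Gamma\subset G$ containing the identity, and for $f\in B(X)$, put
\[
r_X(f)=\#\{h\in\Gamma: hf\in B(X)\},\qquad\text{so that}\quad 1\leq r_X(f)\leq|\Gamma|.
\]

\begin{lemma}\label{lem:polytope}
There is a constant $c_\Gamma$ such that
$\sum_{f\in B(X)}1/r_X(f)=c_\Gamma X^{n+1}+O_\Gamma(X^n)$.
\end{lemma}

\begin{proof}
Let $q$ be a common denominator for the matrices of the linear maps $h\in\Gamma$. Whether
$hf$ is integral depends only on $f$ modulo $q$. The condition $\Ht(hf)\leq X$ is a
finite set of linear inequalities in $f/X$. The corresponding hyperplanes cut
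$[-1,1]^{n+1}$ into finitely many convex polytopes, which do not depend on $X$. If $f$
lies in a given class modulo $q$ and $f/X$ lies in the interior of a given polytope
$\Pi$, then $r_X(f)$ takes a fixed value. There are
$\operatorname{vol}(\Pi)(X/q)^{n+1}+O_\Gamma(X^n)$ such $f$, and the boundaries of the
polytopes account for $O_\Gamma(X^n)$ forms. Now sum over the classes and polytopes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $n\geq3$]
For irreducible $f\in B(X)$, let $w_X(f)$ be the reciprocal of the number of irreducible
$g\in B(X)$ with $K_g\cong K_f$. Put $w_X(f)=0$ for all other $f$. Then
\[
N_n(X)=\sum_{f\in B(X)}w_X(f).
\]

Fix $0<\eps\leq1$. Take $\delta$ from Proposition~\ref{prop:generic} and $\Gamma$ from
Proposition~\ref{prop:rigid}, enlarged to contain the identity, and let $X$ be large.
Call $f\in B(X)$ \emph{good} if it is irreducible, $|\Disc(K_f)|\geq\delta X^{2n-2}$, and
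the forms $hf$ with $h\in\Gamma$ are distinct. The last condition fails only on finitely
many proper subspaces of $V_n(\QQ)$. So at most $\eps X^{n+1}+O_\Gamma(X^n)$ forms in
$B(X)$ are not good.

If $f$ is good, then by Proposition~\ref{prop:rigid} the forms in $B(X)$ that define
$K_f$ are exactly those $hf$, $h\in\Gamma$, that lie in $B(X)$. Hence $w_X(f)=1/r_X(f)$.
For the other forms, both weights lie in $[0,1]$. Lemma~\ref{lem:polytope} therefore
gives
\[
\bigl|N_n(X)-c_\Gamma X^{n+1}\bigr|\leq\eps X^{n+1}+O_\Gamma(X^n).
\]
So the upper and lower limits of $N_n(X)/X^{n+1}$ are finite and differ by at most
$2\eps$. As $\eps$ is arbitrary, this ratio converges to a limit $C_n$. Finally, for any
one choice of $\eps$, there are at least $(2^{n+1}-\eps-o(1))X^{n+1}$ good forms, each of
weight at least $1/|\Gamma|$. Hence $C_n\geq(2^{n+1}-\eps)/|\Gamma|>0$.
\end{proof}

\end{document}
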